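\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\LL}{\mathscr{L}_{h,\A}}
\newcommand{\EE}{\mathscr{E}_h}
\newcommand{\dz}{\partial_z}
\newcommand{\dzb}{\partial_{\overline z}}
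\newcommand{\dw}{\partial_w}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Pseudomodes for complex magnetic fields]{A short construction of pseudomodes for the Laplacian with complex magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krej\v{c}i\v{r}\'{i}k, Nguyen Duc and Raymond proved that the planar Laplacian with a suitable complex analytic magnetic field has semiclassical pseudomodes with error $\exp(-C/h^{1/7})$. We give a short, self-contained proof of their theorem, in which the hierarchy of degenerate transport equations is replaced by one geometric sum. The proof yields the error $\exp(-C/h)$, and this power of $h$ is optimal for pseudomodes supported in a fixed compact set.
\end{abstract}

\maketitle

\section{Introduction}

A non-self-adjoint operator can have very accurate approximate eigenfunctions, or pseudomodes, at points far from its spectrum. For Schr\"odinger operators with complex electric potentials, they were constructed by Davies \cite{Davies}. Their link with H\"ormander's work on non-solvability \cite{Hormander} was explained in \cite{Zworski,DSZ}.

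The magnetic counterpart is due to Krej\v{c}i\v{r}\'{i}k, Nguyen Duc and Raymond \cite{KNR}. Their proof, the only one we know of, is a WKB construction at a point where the transport equations degenerate. The aim of this note is to show that the degeneracy can be avoided, and most of the work with it.

\subsection{The problem}
Let $\A=(A_1,A_2)\in C^\infty(\R^2,\C^2)$ and $h>0$, and set
\[
\LL:=(-ih\nabla-\A)^2\,,\qquad \B:=\partial_{x_1}A_2-\partial_{x_2}A_1\,.
\]
In \cite{KNR}, a form-boundedness assumption on $\Im\A$ serves to realise $\LL$ as an m-sectorial operator in $L^2(\R^2)$. By integration by parts, that realisation acts on $C_c^\infty(\R^2)$ as the differential expression above. We only use such test functions, so the assumption plays no role here. The norm of $L^2(\R^2)$ is denoted by $\|\cdot\|$.

Write $z=x_1+ix_2$, $\dz=\frac12(\partial_{x_1}-i\partial_{x_2})$ and $\dzb=\frac12(\partial_{x_1}+i\partial_{x_2})$. Where $\dzb\B\neq0$, put $\sigma:=\dz\B/\dzb\B$ and
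\begin{equation}\label{Q}
\begin{aligned}
Q_1&:=\tfrac14\Re[\B(1+\sigma)]+\tfrac12\partial_{x_1}\Im A_1\,,\\
Q_2&:=\tfrac14\Im[\B\sigma]+\tfrac14\left(\partial_{x_1}\Im A_2+\partial_{x_2}\Im A_1\right),\\
Q_3&:=\tfrac14\Re[\B(1-\sigma)]+\tfrac12\partial_{x_2}\Im A_2\,.
\end{aligned}
\end{equation}
As in \cite{KNR}, let $\Gamma$ be the set of points of $\R^2$ at which
\[
\Im\A=0\,,\quad \B\neq0\,,\quad \dzb\B\neq0\,,\quad Q_1>0\,,\quad Q_1Q_3-Q_2^2>0\,.
\]
Given $x^0\in\Gamma$, the problem is to construct pseudomodes for the quasi-eigenvalue $h\B(x^0)$.

\subsection{Main results}
\subsubsection{Semiclassical pseudomodes}
We prove the following statement.

\begin{theorem}\label{Thm main}
Suppose that $\B$ is real-analytic at a point $x^0\in\Gamma$, and let $U$ be any open neighbourhood of $x^0$. There are $C,h_0>0$ and non-zero functions $u_h\in C_c^\infty(U)$ such that
\begin{equation}\label{main}
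\left\|\left(\LL-h\B(x^0)\right)u_h\right\|\leq e^{-C/h}\,\|u_h\|\,,\qquad 0<h\leq h_0\,.
\end{equation}
\end{theorem}

The main result of \cite{KNR} (Theorem~1.5; we refer throughout to the arXiv version) is this statement with $U=\R^2$ and with $\exp(-C/h^{1/7})$ on the right. It follows from \eqref{main} by taking $h_0\leq1$. In particular, the power $1/7$ is not optimal, which answers a question raised in \cite{KNR}.

The idea is to centre the pseudomode slightly away from $x^0$. The inequalities defining $\Gamma$ imply that
\begin{equation}\label{kappa}
\kappa:=\Re\B+\Div\Im\A
\end{equation}
is positive near $x^0$, and that there are points arbitrarily close to $x^0$ where $\Im\A\neq0$. At such a point, the first property gives a phase with Gaussian decay. The second makes the equation for the amplitude non-degenerate, so that a truncated Neumann series solves it. We thus need neither the complex level curve of $\B$ used in \cite{KNR}, nor the solvability conditions along that curve, nor the growth estimates for the resulting fourth-order recursion.

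Our contribution is this change of base point and the short argument it allows; the individual tools are known. The factorisation \eqref{factor} is the one familiar from Aharonov and Casher \cite{AC}. The conjugated operator \eqref{conj} and its complexification appear in \cite{BR,GNRV} for real fields and in \cite{KNR} for complex ones. The observation that only $\B$, and not $\A$, has to be analytic is also taken from \cite{KNR}. Removing the harmonic part of a subharmonic weight is a standard device for the $\overline\partial$ operator, whose exponentially small singular values are studied in \cite{SV,HSV}. Cauchy estimates on about $1/h$ nested domains are classical in analytic WKB theory, see \cite{Sjostrand} and, for one-dimensional pseudomodes, \cite{KSTV}.

It is noted in \cite{KNR} that the symbol $p=(\xi-\A)^2$ fails H\"ormander's condition $\{\Re p,\Im p\}<0$ above $x^0$. Our argument amounts to noticing that the condition holds nearby. Indeed, on the zero set of the factor $\xi_1-A_1+i(\xi_2-A_2)$ of $p$, the bracket equals $-4\kappa|\Im\A|^2$. The mechanism is therefore that of \cite[Sec.~3]{DSZ}, where exponential accuracy is obtained for analytic symbols. Here $p$ is merely smooth, and no result of the papers just cited is used in the proofs.

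\subsubsection{Two complements}
The next two statements are not needed for Theorem~\ref{Thm main}. The first shows that the power of $h$ in \eqref{main} cannot be improved when $U$ is bounded.

\begin{proposition}\label{Prop optimal}
For every compact set $K\subset\R^2$ and every $\mu\in\C$, there is $C>0$ such that $\|(\LL-h\mu)u\|\geq e^{-C/h}\|u\|$ for all $h\in(0,1]$ and all smooth $u$ supported in $K$.
\end{proposition}

The statement of \cite[Thm.~1.5]{KNR} does not prescribe the shape of $u_h$, but its proof uses a Gaussian centred exactly at $x^0$. Our geometric sum also gives the optimal rate for that profile. Set
\[
Q_2^-:=\tfrac14\Im[\B\sigma]-\tfrac14\left(\partial_{x_1}\Im A_2+\partial_{x_2}\Im A_1\right),
\]
and define $\Gamma^-$ like $\Gamma$, with $Q_2^-$ in place of $Q_2$.

\begin{proposition}\label{Prop centred}
Suppose that $\B$ is real-analytic at $x^0\in\Gamma^-$. Then \eqref{main} holds with $u_h=\chi e^{-P/h}a_h$, where $\chi$ is a cut-off function equal to $1$ near $x^0$, $|a_h-1|\leq\frac12$, and
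\begin{equation}\label{profile}
\Re P(x^0+x)=Q_1(x^0)x_1^2-2Q_2^-(x^0)x_1x_2+Q_3(x^0)x_2^2+\mathcal O(|x|^3)\,.
\end{equation}
\end{proposition}

\begin{remark}
The phase in Proposition~\ref{Prop centred} is that of \cite{KNR}, where \eqref{profile} is written with $Q_2$. The sign in \eqref{Q} thus appears to be a misprint. We have kept it in order to prove the theorem as stated there. Our proof of Theorem~\ref{Thm main} works unchanged for both $\Gamma$ and $\Gamma^-$.
\end{remark}

\subsection{Structure of the paper}
Section~\ref{Sec WKB} contains the whole proof of Theorem~\ref{Thm main}. The two complements are proved in Section~\ref{Sec complements}, which ends with an example.

\section{Construction of pseudomodes}\label{Sec WKB}

We deduce Theorem~\ref{Thm main} from the following result, in which the quasi-eigenvalue is free.

\begin{theorem}\label{Thm local}
Suppose that $\B$ is real-analytic at a point $y\in\R^2$ where
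\[
\Im\A(y)\neq0\qquad\text{and}\qquad\kappa(y)>0\,.
\]
For every $\mu\in\C$ and every open neighbourhood $U$ of $y$, there are $C,h_0>0$ and non-zero functions $u_h\in C_c^\infty(U)$ such that $\|(\LL-h\mu)u_h\|\leq e^{-C/h}\|u_h\|$ for $0<h\leq h_0$.
\end{theorem}

For its proof we place the origin at $y$.

\begin{notation}
A function that is real-analytic at $0\in\R^2$ is a convergent power series in $(z,\overline z)$. Replacing $\overline z$ by an independent variable $w$ gives a holomorphic function near $0\in\C^2$, which we denote by the same letter. Under this identification, $\dzb$ becomes $\dw$.
\end{notation}

\subsection{A choice of the phase}
Put $\alpha:=\frac12(A_2-iA_1)$ and $\beta:=-\frac12(A_2+iA_1)$, so that
\begin{equation}\label{alpha}
4\dz\alpha=\B-i\Div\A\,,\qquad 4\dzb\beta=-\B-i\Div\A\,,\qquad \overline\alpha+\beta=\Im A_1-i\Im A_2\,.
\end{equation}
The operators $\Pi_j:=-ih\partial_{x_j}-A_j$ satisfy
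\[
\Pi_1-i\Pi_2=-2i(h\dz+\beta)\,,\qquad \Pi_1+i\Pi_2=-2i(h\dzb+\alpha)\,,\qquad [\Pi_1,\Pi_2]=ih\B\,.
\]
Therefore
\begin{equation}\label{factor}
\LL=-4(h\dz+\beta)(h\dzb+\alpha)+h\B\,.
\end{equation}

\begin{lemma}\label{Lem phase}
Under the assumptions of Theorem~\ref{Thm local}, let $q:=\frac14(\B-\mu)$. Near $0$, there are a smooth function $P$ and a real-analytic function $V$, both independent of $h$, such that
\begin{equation}\label{conj}
e^{P/h}(\LL-h\mu)e^{-P/h}=4h\,\EE\,,\qquad \EE:=(V-h\dz)\dzb+q\,,
\end{equation}
and
\[
\Re P(x)=\tfrac14\kappa(0)|x|^2+\mathcal O(|x|^3)\,,\qquad V(0)\neq0\,.
\]
\end{lemma}

\begin{proof}
Start with any real-analytic $V$ such that $\dzb V=\frac12\B$, obtained by integrating the power series of $\B$ term by term. By \eqref{alpha}, the form $(V+\beta)\,\dd z+\alpha\,\dd\overline z$ is closed. On a disc centred at $0$ it has a smooth primitive $P$:
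\begin{equation}\label{dP}
\dz P=V+\beta\,,\qquad \dzb P=\alpha\,.
\end{equation}
Now \eqref{conj} follows from \eqref{factor} and \eqref{dP}, while \eqref{alpha} and \eqref{dP} give
\begin{equation}\label{ReP}
2\dz\Re P=V+\Im A_1-i\Im A_2\,,\qquad \Delta\Re P=\kappa\,.
\end{equation}
By the second identity, the Taylor polynomial of degree two of $\Re P-\frac14\kappa(0)|x|^2$ is harmonic. Hence it equals $\Re f(z)$ for a complex polynomial $f$. Replace $(P,V)$ by $(P-f,V-f')$. This preserves \eqref{dP}, and so \eqref{conj} and \eqref{ReP}, and gives the required expansion of $\Re P$. Finally, since $\Re P$ now has a critical point at $0$, the first identity in \eqref{ReP} yields $|V(0)|=|\Im\A(0)|\neq0$.
\end{proof}

\subsection{Solving the equation for the amplitude}

\begin{lemma}\label{Lem amplitude}
Let $V$ and $q$ be holomorphic near $0\in\C^2$, with $V(0)\neq0$. There are $r,c,C_0>0$ and, for each $h>0$, a holomorphic function $a_h$ on the bidisc $\{|z|<r,\ |w|<r\}$ which satisfies there
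\[
|a_h-1|\leq\tfrac12\,,\qquad |(V-h\dz)\dw a_h+qa_h|\leq C_0\,e^{-c/h}\,.
\]
\end{lemma}

\begin{proof}
Write $D_s:=\{|z|<s,\ |w|<r\}$ and let $\|\cdot\|_s$ be the supremum norm on $D_s$. Choose $M$ large, and then $r\leq1/(4M)$ small, so that $V$, $1/V$ and $q/V$ are holomorphic and bounded by $M$ on $D_{2r}$. For $b$ holomorphic on $D_{2r}$, set
\[
Ib(z,w):=\int_0^w b(z,t)\,\dd t\,,\qquad Tb:=\frac{h\dz b-q\,Ib}{V}\,,\qquad b_0:=-\frac qV\,.
\]
Then
\begin{equation}\label{fixed}
\EE(1+Ib)=V\,(b-Tb-b_0)\,.
\end{equation}
We have $\|Ib\|_s\leq r\|b\|_s$, and Cauchy's inequality gives $\|\dz b\|_{s-\delta}\leq\delta^{-1}\|b\|_s$. With $\delta:=4Mh$, it follows that
\[
\|Tb\|_{s-\delta}\leq\Big(\frac{Mh}{\delta}+Mr\Big)\|b\|_s\leq\frac12\|b\|_s\,,\qquad \delta<s\leq2r\,.
\]
Starting from $s=2r$, we can apply this $N:=\lfloor r/\delta\rfloor$ times without going below $s=r$. Thus $\|T^jb_0\|_r\leq2^{-j}M$ for $0\leq j\leq N$. Take
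\[
b:=\sum_{j=0}^{N-1}T^jb_0\,,\qquad a_h:=1+Ib\,.
\]
Then $\|a_h-1\|_r\leq2Mr\leq\frac12$. By \eqref{fixed}, $\EE a_h=-V\,T^Nb_0$, and so
\[
\|\EE a_h\|_r\leq M^2\,2^{-N}\leq2M^2\,2^{-r/(4Mh)}\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Thm local}}\label{Sec cutoff}
Take $P$ and $a_h$ from the two lemmas, and restrict $a_h$ to $w=\overline z$. Since $\kappa(0)>0$, there are $M_1,M_2>0$ and $\varepsilon\in(0,r/4)$ such that the disc $\{|x|\leq2\varepsilon\}$ lies in $U$ and in the domain of $P$, and on it
\begin{equation}\label{gauss}
M_1|x|^2\leq\Re P(x)\leq M_2|x|^2\,.
\end{equation}
Let $\chi$ be smooth, supported in this disc and equal to $1$ for $|x|\leq\varepsilon$. Define $u_h:=\chi e^{-P/h}a_h$. By \eqref{conj},
\[
(\LL-h\mu)u_h=4h\,e^{-P/h}\big(\chi\,\EE a_h+[\EE,\chi]a_h\big)\,.
\]
For the first term we use $|e^{-P/h}|\leq1$ and $\EE a_h=\mathcal O(e^{-c/h})$. The commutator is a first-order operator with coefficients bounded for $h\leq1$, and $a_h$ and $\nabla a_h$ are uniformly bounded on the disc by Cauchy's inequality. Moreover, the commutator is supported in $\{|x|\geq\varepsilon\}$, where $|e^{-P/h}|\leq e^{-M_1\varepsilon^2/h}$. Hence
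\[
\|(\LL-h\mu)u_h\|=\mathcal O(h\,e^{-C/h})\,,\qquad C:=\min\{c,M_1\varepsilon^2\}\,.
\]
On the other hand, $|u_h(x)|\geq\frac12e^{-M_2}$ when $|x|\leq\sqrt h\leq\varepsilon$, so that $\|u_h\|\geq\frac12e^{-M_2}\sqrt{\pi h}$. The quotient of the two norms is therefore at most $e^{-C/h}$ for small $h$.\qed

\subsection{Proof of Theorem \ref{Thm main}}
At $x^0$ we have $Q_1>0$ and $Q_1Q_3>Q_2^2\geq0$. Hence $Q_3>0$ and
\[
\kappa(x^0)=2\big(Q_1(x^0)+Q_3(x^0)\big)>0\,.
\]
Suppose that $\Im\A$ vanished on a neighbourhood of $x^0$. Then $\B$ would be real there, so $|\sigma(x^0)|=1$, and \eqref{Q} would give
\[
16\,(Q_1Q_3-Q_2^2)=\B^2\,(1-|\sigma|^2)=0\qquad\text{at }x^0\,,
\]
contrary to $x^0\in\Gamma$. So there are points $y$ arbitrarily close to $x^0$ with $\Im\A(y)\neq0$. If $y$ is close enough, then $y\in U$, $\kappa(y)>0$ and $\B$ is real-analytic at $y$. Theorem~\ref{Thm local} with $\mu=\B(x^0)$ now gives \eqref{main}.\qed

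\section{Optimality and centred pseudomodes}\label{Sec complements}

\subsection{Proof of Proposition \ref{Prop optimal}}
We apply the usual Carleman argument to each factor in \eqref{factor}. Conjugation by $W:=e^{\tau|x|^2/h}$ turns these factors into
\[
X_1:=h\dz+\beta-\tau\overline z\,,\qquad X_2:=h\dzb+\alpha-\tau z\,,
\]
which satisfy $[X_1^*,X_1]=2h(\tau-\Re\dzb\beta)$ and $[X_2^*,X_2]=2h(\tau-\Re\dz\alpha)$. Fix $\tau$ so large that, on $K$, both commutators are at least $\tau h$ and $|\B-\mu|\leq4\tau-1$. Then $\|X_jv\|^2\geq\tau h\|v\|^2$ for smooth $v$ supported in $K$, whence
\[
\|W(\LL-h\mu)u\|\geq4\|X_1X_2Wu\|-h\|(\B-\mu)Wu\|\geq h\|Wu\|\,.
\]
The claim follows, since $1\leq W\leq\exp(\tau\max_K|x|^2/h)$ on $K$ and $h\geq e^{-1/h}$.\qed

\subsection{Proof of Proposition \ref{Prop centred}}
Take $x^0=0$ and $\mu=\B(0)$. The choice of $V$ below and the constraint in \eqref{constrained} are those of \cite{KNR}. The gain comes from shrinking the domain in the variable $z$ only.

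\subsubsection{The phase}
Since $q(0)=0\neq\dw q(0)$, the function $q$ vanishes simply along a holomorphic curve $w=\gamma(z)$, with $\gamma(0)=0$ and $\gamma'(0)=-\sigma(0)$. Put
\[
V(z,w):=\frac12\int_{\gamma(z)}^w\B(z,t)\,\dd t=\frac{\B(0)}2\big(w+\sigma(0)z\big)+\mathcal O(|z|^2+|w|^2)\,,
\]
and define $P$ by \eqref{dP} and $P(0)=0$. Then \eqref{conj} and \eqref{ReP} hold. The first identity in \eqref{ReP} reads $\nabla\Re P=\Im\A+(\Re V,-\Im V)$. This vector vanishes at $0$, and differentiating it gives \eqref{profile}. As $0\in\Gamma^-$, we obtain \eqref{gauss} near $0$. Because $\B(0)\neq0$, we can write $V=gq$ with $g$ holomorphic and $g(0)\neq0$. Thus
\[
\EE a=q\,(g\dw a+a)-h\dz\dw a\,.
\]

\subsubsection{The amplitude}
Now let $D_s:=\{|z|<s,\ |w|<\rho\}$, with supremum norm $\|\cdot\|_s$. Choose $\rho$, and then $r$, so small that $|\gamma|\leq\rho/2$ for $|z|\leq2r$, and that $\gamma$, $g^{\pm1}$ and $(q/(w-\gamma))^{\pm1}$ are holomorphic near $\overline{D_{2r}}$. Given $s\leq2r$, a bounded holomorphic function $f$ on $D_s$ and $\nu\in\C$, consider the problem
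\begin{equation}\label{constrained}
g\dw a+a=f\,,\qquad (\dz\dw a)(z,\gamma(z))=0\,,\qquad \dw a(0)=\nu\,.
\end{equation}
The first equation is a linear differential equation in $w$. For each holomorphic $n(z)$, it has exactly one solution with $\dw a=n$ on the curve, namely the one with $a=f-gn$ there. On the curve we then have $n'=\dz\dw a+\gamma'\dw^2a$ and $g\dw^2a+(1+\dw g)n=\dw f$. The last two conditions in \eqref{constrained} are therefore equivalent to the linear Cauchy problem
\[
n'=\frac{\gamma'}{g}\big(\dw f-(1+\dw g)\,n\big)\Big|_{w=\gamma(z)}\,,\qquad n(0)=\nu\,.
\]
So \eqref{constrained} has a unique holomorphic solution $a$ on $D_s$, and $q^{-1}\dz\dw a$ is holomorphic too. With $M$ independent of $0<\delta<s\leq2r$,
\[
\|a\|_s+\|\dw a\|_s\leq M(\|f\|_s+|\nu|)\,,\qquad \|q^{-1}\dz\dw a\|_{s-\delta}\leq\frac M\delta(\|f\|_s+|\nu|)\,.
\]
The first bound follows from Gr\"onwall's lemma for the two linear equations, because $|\dw f|\leq2\|f\|_s/\rho$ on the curve. After enlarging $M$, the second follows from the first by Cauchy's inequality in $z$ and the maximum principle in $w$, because $|q|$ is bounded below near $|w|=\rho$.

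Let $Rf$ be the solution for $\nu=0$, and $Tf:=hq^{-1}\dz\dw Rf$. Let $a^0$ be the solution for $f=0$ and $\nu=-1/g(0)$, and $f_0:=hq^{-1}\dz\dw a^0$. Then $a^0(0)=1$, $\|f_0\|_{3r/2}=\mathcal O(h)$, and
\[
\EE(a^0+Rf)=q\,(f-Tf-f_0)\,,\qquad \|Tf\|_{s-2Mh}\leq\tfrac12\|f\|_s\,.
\]
Put $N:=\lfloor r/(4Mh)\rfloor$ and $a_h:=a^0+R\sum_{j=0}^{N-1}T^jf_0$. On $D_r$ we get $a_h=a^0+\mathcal O(h)$ and $\EE a_h=-q\,T^Nf_0=\mathcal O(2^{-N})$. For small $h$, the conclusion of Lemma~\ref{Lem amplitude} thus holds on a smaller, fixed bidisc, and the argument of Section~\ref{Sec cutoff} completes the proof.\qed

\subsection{An example}
Theorem~\ref{Thm local} also applies far from $\Gamma$.

\begin{example}[The oscillating field of \cite{KNR}]
Let $\A(x)=(-x_2\sin x_1+i\cos x_2,\ i\cos x_2)$. Then $\B=\sin x_1+i\sin x_2$ and $\kappa=\sin x_1-\sin x_2$. The set $\Gamma$ is contained in the lines $\cos x_2=0$. Theorem~\ref{Thm local} gives pseudomodes, for every $\mu\in\C$, at each point of the open set where $\cos x_2\neq0$ and $\sin x_1>\sin x_2$.
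\end{example}

\end{document}
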